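\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Complete $m$-arcs of prescribed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\ge3$ be an integer and $q$ a prime power. Which integers are sizes of complete $m$-arcs in $\PG(2,q)$ is a classical question in finite geometry, and for $m\geq 3$ only scattered families of sizes were known. We prove that, for all large $q$, \emph{every} integer between $q^{1-1/m}(\log q)^8$ and $(\theta-o(1))q$ is such a size. Here $\theta=\lfloor (m-1)/2\rfloor$ for odd $q$, and $\theta\ge m-2-\log_2m$ for even $q$. Since no $m$-arc has more than $(m-1)q+m$ points, in even characteristic this settles all but a fraction $O(\log m/m)$ of the possible sizes. The proof uses totally split lines on a reducible curve to turn complete $m$-arcs into maximal independent sets of a sparse hypergraph, whose sizes can be changed one unit at a time.
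\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and let $\PG(2,q)$ be the projective plane over $\F_q$. An \emph{$m$-arc} is a set of points with at most $m$ points on each line. It \emph{covers} an external point $P$ if some line through $P$ contains $m$ of its points, and it is \emph{complete} if it covers every external point. We refer to \cite[Chapter 12]{H} for background. In coding theory, complete $m$-arcs of size $k$ are the projective $[k,3,k-m]_q$-codes that do not extend to a projective $[k+1,3,k+1-m]_q$-code.

The basic problem, which goes back to Segre, is to find the \emph{spectrum}: the set of sizes $k$ of complete $m$-arcs. Elementary counting gives
\begin{equation}\label{eq:trivial}
(1-o(1))\sqrt{m(m-1)q}\ \le\ k\ \le\ (m-1)q+m .
\end{equation}
For $m<q$ the upper bound is attained when $q$ is even and $m$ divides $q$ \cite{D}, and never when $q$ is odd \cite{BBM}.

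For $m=2$ there is a large literature. Following Segre and Lombardo-Radice \cite{LR}, most constructions take nearly all their points from a conic or a cubic; see for instance \cite{Sz}. Families with all sizes between roughly $q/3$ and $q/2$ are proposed in \cite{BDFMP}, where their completeness is checked by computer for many $q$. Kim and Vu \cite{KV} obtained complete arcs of size $\sqrt q\,(\log q)^{O(1)}$.

Much less is known for $m>2$. Subsets of quartics and quintics give complete $3$-arcs and $4$-arcs of size $o(q)$ for suitable $q$ \cite{BGZ,BSZ}. Bartoli and Micheli \cite{BM} introduced a Galois theoretical method that completes the set of rational points of a curve of degree $m$ by adding boundedly many points. It was developed further in \cite{BaM,KNS}. For fixed $m$ it yields sizes $q+O(\sqrt q)$, and \cite{BM} gives numerical evidence that many values in this window occur. Recently Schillewaert and Verstra\"ete \cite{SV} found, for every fixed $m$, a complete $m$-arc of size $(1+o(1))\big((m+1)(m-1)!\,q^{m-1}\log q\big)^{1/m}$. To our knowledge, no $m\ge3$ was known for which the spectrum contains a positive proportion of the integers in \eqref{eq:trivial}.

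In this paper we show that the spectrum has no gaps over a very long range. Write $s_2(n)$ for the number of ones in the binary expansion of $n$, and put
\[
\theta=\theta(m,q)=\begin{cases}\lfloor (m-1)/2\rfloor & \text{if $q$ is odd,}\\ m-2-s_2(m-3)&\text{if $q$ is even.}\end{cases}
\]

\begin{theorem*}[Theorem \ref{thm:main}]
Let $m\ge3$ and $\varepsilon>0$. For every sufficiently large prime power $q$ and every integer $k$ with
\[
q^{1-1/m}(\log q)^8\le k\le(\theta-\varepsilon)q,
\]
there is a complete $m$-arc of size exactly $k$ in $\PG(2,q)$.
\end{theorem*}

There is no condition on the characteristic. The range starts within a polylogarithmic factor of the size found in \cite{SV}. For even $q$ it ends within $(1+\log_2m)q$ of the upper bound in \eqref{eq:trivial}. For odd $q$, the largest $m$-arcs that we know of have $(\lfloor m/2\rfloor+o(1))q$ points, and for odd $m$ the range reaches this value asymptotically.

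The method can be summarized in four steps.
\begin{enumerate}[(i)]
\item We choose a set $W$ on a rational curve of degree $e$ and a set $V$ on a union of conics, such that $V\cup W$ has at most $m+1$ points on each line. All these curves are placed so that vertical lines split. The Hasse--Weil Theorem then gives many split lines through almost every point.
\item A subset $T\subseteq W$ defines a hypergraph $H_T$ on $V$, whose independent sets are the sets $S$ for which $T\cup S$ is an $m$-arc. A character of order two forces each edge to meet one half of one conic exactly once. Because of this, $H_T$ can have both very large and very small maximal independent sets.
\item For random $T$, a small independent set, the \emph{core}, already suffices to cover the points outside $V$. Every maximal independent set containing the core then gives a complete $m$-arc.
\item We pass from a large maximal independent set to a small one in bounded jumps. Small components of $H_T$, the \emph{switches}, supply the sizes that are jumped over.
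\end{enumerate}
Two ideas in (i) come from \cite{BM}: counting totally split lines in a pencil, and disposing of the exceptional points by adding a few points on a few lines. Using a character to select half of a conic goes back to \cite{LR}.

Section \ref{sec:tools} collects the tools and Section \ref{sec:curves} carries out (i)--(iii). Section \ref{sec:small} treats sizes up to $q/4$ and Section \ref{sec:large} the larger ones.

\section{Counting theorems and maximal independent sets}\label{sec:tools}

Throughout, $m\ge3$ is fixed, $q$ is large, and $L=\log q$. The letter $c$ denotes a positive constant whose value may change. It and all implied constants depend only on $m$, and in Section \ref{sec:large} also on $\varepsilon$. ``With high probability'' means with probability tending to $1$ as $q\to\infty$. A \emph{$\rho$-random} subset contains each element independently with probability $\rho$.

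A function field of bounded genus with full constant field $\F_q$ has $q+O(\sqrt q)$ rational places, by the Hasse--Weil Theorem. A compositum of boundedly many rational function fields, each of bounded degree over $\F_q(u)$, has bounded genus, by Castelnuovo's inequality. See \cite{St} for both facts. We also need the following consequence of the main theorem of \cite{CDM}.

\begin{theorem}\label{thm:cdm}
For each first order formula $\varphi(\mathbf x,\mathbf y)$ in the language of rings there are $c,C>0$ with the following property. Over any finite field $\F_q$, and for any value of the parameters $\mathbf y$, the number of $\mathbf x$ satisfying $\varphi$ is at most $C$ or at least $cq$.
\end{theorem}

From probability we use the inequalities of Harris and Efron--Stein, and Chernoff's bound \cite{AS,BLM}. The last says that a sum $\xi$ of independent variables with values in $[0,B]$ satisfies $\Pr(|\xi-\E\xi|\ge t)\le2\exp(-t^2/(3B\max(t,\E\xi)))$. We also use Janson's form of Suen's inequality.

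\begin{theorem}\cite[Theorem 2]{J}\label{thm:suen}
Let $E_1,\dots,E_n$ be events, each determined by a subset of a family of independent random variables. Write $i\sim j$ if $i\ne j$ and the two subsets meet. Put
\[
\mu=\sum_i\Pr(E_i),\qquad \sigma=\sum_{i<j,\ i\sim j}\Pr(E_i\cap E_j),\qquad \tau=\max_i\sum_{j\sim i}\Pr(E_j).
\]
Then no $E_i$ occurs with probability at most $\exp(-\mu+\sigma\exp(2\tau))$.
\end{theorem}

Let $H$ be an $r$-uniform hypergraph with $2\le r\le m$. A set of vertices is \emph{independent} if it contains no edge. Two vertices are \emph{neighbours} if they lie in a common edge. A \emph{switch} is a connected component that consists of two edges with exactly one common vertex.

\begin{lemma}\label{lem:interval}
Let $H$ have maximum degree at most $\Delta$, and let $S^*$ be independent. If $H$ has at least $\Delta$ switches disjoint from $S^*$, then the sizes of the maximal independent sets containing $S^*$ form an interval of integers.
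\end{lemma}

\begin{proof}
A maximal independent set of a switch omits either the common vertex or one other vertex from each edge. So its size is $2r-2$ or $2r-3$, and the given switches together contribute any of at least $\Delta+1$ consecutive values. It suffices to show that, in the rest of $H$, consecutive attainable sizes differ by at most $\Delta$.

Let $S$ be a largest and $S'$ a smallest maximal independent set containing $S^*$ there. If $S\ne S'$, insert a vertex of $S'\setminus S$ into $S$. At most $\Delta$ edges are completed, and each has a vertex outside $S'$. Delete one such vertex from each, and extend the result to a maximal independent set. This step keeps $S^*$, enlarges $S\cap S'$, and lowers the size by less than $\Delta$. Repeating it leads to $S'$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $H$ have maximum degree at most $\Delta\ge1$. Consider at most $2q^2$ families, each consisting of at least $N$ pairwise disjoint $r$-sets of vertices that are not edges. Suppose that $\delta\Delta\to0$ and $N\delta^r/L\to\infty$, and let $R$ be a $\delta$-random set of vertices. With high probability one can select a member of each family so that their union is independent and contained in $R$.
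\end{lemma}

\begin{proof}
For a member $A$, let $E_A$ be the event that $A\subseteq R$ and no vertex of $R\setminus A$ has a neighbour in $A$. The union of the members for which $E_A$ holds is independent: an edge inside it that meets $A$ would be contained in $A$, hence equal to $A$.

Fix a family. We have $\delta^r/2\le\Pr(E_A)\le\delta^r$, each event shares variables with $O(\Delta^2)$ others, and any two occur together with probability at most $\delta^{2r}$. As $\Delta^2\delta^r\to0$, Theorem \ref{thm:suen} applies with $\sigma=o(\mu)$ and $\tau=o(1)$. So no $E_A$ holds with probability at most $\exp(-N\delta^r/4)\le q^{-3}$. A union bound over the families concludes the proof.
\end{proof}

\begin{lemma}\label{lem:bip}
Let $\Gamma$ be a bipartite graph on $O(q)$ vertices with all degrees equal to $d(1+O(1/L))$, where $q^{1/(2m)}\le d\le q$. Suppose that any two vertices have at most $L$ common neighbours. Then $\Gamma$ has a maximal independent set of size $O(qL^4/d)$.
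\end{lemma}

\begin{proof}
We first recall a standard covariance inequality. For decreasing events $E_1,\dots,E_n$ in a product space, with indicators $I_j$,
\begin{equation}\label{eq:cov}
\Pr(\text{no $E_j$ occurs})\le\prod_j(1-\Pr(E_j))+\sum_{i<j}\Cov(I_i,I_j).
\end{equation}
This follows by induction on $n$. Indeed, if $\xi=\sum_{i<n}I_i$, then $\xi-\mathbf 1_{\xi\ge1}$ is decreasing, so Harris' inequality gives $\Cov(\mathbf 1_{\xi\ge1},I_n)\le\Cov(\xi,I_n)$.

Let $U_0,U_1$ be the two parts. Define $\alpha$ by $(1-\alpha)^d=L^2/d$, so that $\alpha\le L/d$. Let $A\subseteq U_0$ be $\alpha$-random. Let $B$ be the set of vertices of $U_1$ with no neighbour in $A$, and $A'\supseteq A$ the set of vertices of $U_0$ with no neighbour in $B$. Then $A'\cup B$ is a maximal independent set. Each $y\in U_1$ lies in $B$ with probability of order $L^2/d$.

Fix $v\in U_0$ and condition on $v\notin A$. The conditional probabilities $\pi_y$ that $y\in B$ still have order $L^2/d$, so we can choose neighbours $y$ of $v$ with $L\le\sum\pi_y\le L+1$. For two of them, the covariance of the events $y\in B$ and $y'\in B$ is at most
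\[
\pi_y\pi_{y'}\big((1-\alpha)^{-L}-1\big)=O(\pi_y\pi_{y'}L^2/d).
\]
By \eqref{eq:cov}, $v\in A'$ with conditional probability at most $1/q+O(L^4/d)$. Hence $\E|A'\cup B|=O(qL^4/d)$.
\end{proof}

\section{$m$-arcs from conics and the curves $yM(x)=G(x)$}\label{sec:curves}

Fix integers $e,r\ge2$ with $e+r=m+1$ and $r$ even. In Section \ref{sec:small} we take $r=2$, and in Section \ref{sec:large} we take $r$ as large as possible.

Let $M\in\F_q[x]$ be a product of $e-1$ distinct linear factors. For $G\in\F_q[x]$ of degree at most $e$ and coprime to $M$, put $g=G/M$. Let $\cC$ be the absolutely irreducible curve $yM(x)=G(x)$, of degree $e$. Call a line $y=ux+v$ over $\overline{\F}_q$ \emph{special} if $G-(ux+v)M$, viewed as a binary form of degree $e$, has fewer than $e-1$ distinct zeros.

We choose $G$ so that there are only $O(1)$ special lines. This is possible for the following reason. The forms with fewer than $e-1$ distinct zeros, together with $0$, make up a subvariety $\mathcal D\subseteq\mathbb A^{e+1}$ of dimension at most $e-1$. So the map
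\[
\mathcal D\times\mathbb A^2\to\mathbb A^{e+1},\qquad(\Phi,u,v)\mapsto\Phi+(ux+v)M,
\]
has finite fibres outside a hypersurface. The degree of this hypersurface and the size of the finite fibres are bounded in terms of $e$. Hence a suitable $G$ exists over $\F_q$ when $q$ is large.

Next we define a conic $\cK:y=\gamma(x)$, with $\gamma$ monic and quadratic, and a label $\lambda(t)\in\mathbb Z/2$.
\begin{itemize}
\item For odd $q$, choose $z_1,z_2\in\F_q$ such that $M(z_1)M(z_2)$ is a nonsquare, which is possible by Weil's bound. Let $\gamma(z_i)=g(z_i)$ for $i=1,2$. Put $h(t)=(t-z_1)/(t-z_2)$, and let $\lambda(t)=0$ exactly when $h(t)$ is a square.
\item For even $q$, choose $z_1=z_2\in\F_q$ with $M(z_1)M'(z_1)\ne0$, and $\omega\in\F_q$ with $\Tr(\omega M'(z_1)/M(z_1))=1$, where $\Tr$ is the absolute trace. Let $\gamma(z_1)=g(z_1)$ and $\gamma'(z_1)=g'(z_1)$. Put $h(t)=\omega/(t+z_1)$ and $\lambda(t)=\Tr(h(t))$.
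\end{itemize}
The label is defined for $t\in\F_q\setminus\{z_1,z_2\}$. The label of an affine point of $\cC$ or $\cK$ is that of its abscissa. Write $Q_i=(z_i,g(z_i))$ and $P_\infty=(0:1:0)$.

\begin{lemma}\label{lem:label}
Let $\ell$ be a line containing $e$ points of $\cC$ with label $0$. If $\ell$ meets $\cK(\F_q)$, then it does so in two affine points, one with each label.
\end{lemma}

\begin{proof}
As $e\ge2$, the line has an equation $y=ux+v$. The abscissae $t_1,\dots,t_e$ of the given points are all the roots of $\Phi=G-(ux+v)M$, so $\Phi(z_i)\ne0$. The polynomial $\Psi=\gamma-ux-v$ has roots $x_1,x_2\in\F_q$, and $\Psi(z_i)=\Phi(z_i)/M(z_i)\ne0$. For odd $q$,
\[
\prod_ih(t_i)=\frac{\Phi(z_1)}{\Phi(z_2)}=\frac{M(z_1)}{M(z_2)}\,h(x_1)h(x_2).
\]
For even $q$, the functions $\Phi/M$ and $\Psi$ also have the same derivative at $z_1$, so
\[
\sum_ih(t_i)=\omega\frac{\Phi'(z_1)}{\Phi(z_1)}=\omega\frac{M'(z_1)}{M(z_1)}+h(x_1)+h(x_2).
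\]
In both cases $\lambda(x_1)+\lambda(x_2)=1$.
\end{proof}

For odd $q$, a \emph{block} is the set of rational points of an irreducible conic, and it has degree $2$. For even $q$, a block of degree $n$, where $n\ge2$ is a power of $2$, is a Denniston arc \cite{D}. This is the union of $n-1$ disjoint conics and their common nucleus, and it meets every line in $0$ or $n$ points. In both cases a block of degree $n$ has $(n-1)q+O(1)$ points.

Let $\cB_0$ be the block of degree $2$ given by $\cK$. Choose further blocks $\cB_1,\dots,\cB_b$ such that the degrees $n_0,\dots,n_b$ add up to $r$. By applying projectivities we arrange that:
\begin{itemize}
\item $P_\infty$ lies on a conic of every block;
\item $Q_1$ is not the nucleus of a block;
\item $\cC$ and the conics of the blocks are pairwise distinct curves.
\end{itemize}
(A random projectivity taking a given point of a block to $P_\infty$ violates the last two conditions with probability $O(1/q)$.) We call $\cC$ and these conics the \emph{components}. Put
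\[
V=\cB_0\cup\dots\cup\cB_b,\qquad W=\{\text{points of $\cC$ with label }0\}\setminus V,
\]
and let $V_1$ be the set of points of $\cK$ with label $1$. Then $|V_1|=q/2+O(1)$.

Every line has at most $r$ points in $V$ and at most $e$ points in $W$. Call a line \emph{full} if both bounds are attained. A full line contains two points of $\cB_0$, so by Lemma \ref{lem:label}
\begin{equation}\label{eq:one}
\text{every full line contains exactly one point of }V_1 .
\end{equation}
For $P\notin V$, a line through $P$ is \emph{good for $P$} if it contains $r$ points of $V$ and at least $e-1$ points of $W\setminus\{P\}$.

\begin{proposition}\label{prop:lines}
There is a set $\cE$ of $O(1)$ lines of $\PG(2,q)$ such that the following holds for every point $P$ on none of them.
\begin{enumerate}[(a)]
\item If $P\notin V$, then at least $cq$ lines are good for $P$.
\item If $P\in V$, then $P$ lies on at least $cq$ full lines.
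\end{enumerate}
Moreover, if $r=2$, then all but $O(1)$ points of $V$ lie on $\kappa q+O(\sqrt q)$ full lines, where $\kappa=1/(2^ee!)$.
\end{proposition}

\begin{proof}
Let $\cE$ consist of the line at infinity and the following rational lines.
\begin{itemize}
\item The vertical lines $x=x_0$ that have $M(x_0)=0$, or are tangent to a conic of a block, or contain a nucleus, or contain an affine point common to two components.
\item The lines through $Q_1$ that are vertical or fail to be transversal to some component, and the line $Q_1Q_2$ if $q$ is odd.
\end{itemize}
There are $O(1)$ such lines. Indeed, neither $P_\infty$ nor $Q_1$ is a nucleus, and the projection of $\cC$ from $Q_1$ is separable because its vertical fibre is unramified.

Let $P=(x_0,y_0)$ lie on no line of $\cE$. Consider the line $y=u(x-x_0)+y_0$, where $u$ is an indeterminate. Its intersections with $\cC$ are given by the roots of
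\[
u^{-1}(G-y_0M)-(x-x_0)M .
\]
At $u^{-1}=0$ these are $e$ distinct elements of $\F_q$. By Hensel's lemma all $e$ roots lie in $\F_q((u^{-1}))$. The vertical line through $P$ passes through $P_\infty\in\cB_i$, so it contains $n_i$ points of $\cB_i$. It is transversal to the conics there, so these points also lift to intersection points over $\F_q((u^{-1}))$.

Let $\K_0$ be generated over $\F_q(u)$ by the coordinates of all these points. It is separable of bounded degree over $\F_q(u)$. Being a subfield of $\F_q((u^{-1}))$, it has full constant field $\F_q$.

Let $t_1,\dots,t_{e'}$ be the abscissae of the intersections with $\cC$ other than $P$. Thus $e'=e-1$ if $P\in\cC$, and $e'=e$ otherwise. Let $\K_1=\K_0(w_1,\dots,w_{e'})$, where $w_i^2=h(t_i)$ for odd $q$ and $w_i^2+w_i=h(t_i)$ for even $q$. We claim that these quadratic extensions are independent over $\overline{\F}_q\K_0$.

The line $PQ_1$ is transversal to all components, so $\K_0$ is unramified over its slope. Given $i$, extend the place $t_i=z_1$ of $\overline{\F}_q(t_i)$ to $\overline{\F}_q\K_0$. At this place $t_i-z_1$ is a uniformizer, while $t_j$ takes a value different from $z_1,z_2$ for all $j\ne i$. Hence the $i$-th quadratic extension ramifies there and the others do not. This proves the claim.

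So $\K_1$ has full constant field $\F_q$. It has bounded genus, and therefore $q+O(\sqrt q)$ rational places. All but $O(1)$ of them give a line through $P$ with $r$ points of $V$ and $e'$ points of $W\setminus\{P\}$. Each line arises $O(1)$ times. If $P\in V$, then $P\notin\cC$ and $e'=e$. This proves (a) and (b).

Finally, let $r=2$, and let $P\in\cK$ lie on no line of $\cE$ and on no special line. This excludes $O(1)$ points of $V$. Now $\K_0=\F_q(u,t_1,\dots,t_e)$ is Galois over $\F_q(u)$. Every fibre of the projection of $\cC$ from $P$ has at least $e-1$ points, so every nontrivial inertia group is generated by a transposition. The geometric Galois group is transitive, and it is generated by inertia groups because $\mathbb P^1$ has no nontrivial connected unramified cover. Hence it is the symmetric group. Thus $\K_1$ is Galois of degree $2^ee!$ over $\F_q(u)$. With $O(1)$ exceptions, the full lines through $P$ correspond to the rational places of $\F_q(u)$ that split totally in $\K_1$. There are $\kappa q+O(\sqrt q)$ of these.
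\end{proof}

The set of good lines for $P$ is defined by one of finitely many formulas, with $P$ and the coefficients of our curves as parameters. By Theorem \ref{thm:cdm}, every $P\notin V$ is therefore either \emph{rich}, with at least $cq$ good lines, or \emph{poor}, with $O(1)$ good lines. All poor points lie on lines of $\cE$.

Only $O(1)$ lines through a poor point $P$ contain $m$ points of $(V\cup W)\setminus\{P\}$. Indeed, such a line is either good or has exactly $r-1$ points in $V$. In the second case it contains a point common to two blocks, or $q$ is odd and it is tangent to a block.

We now deal with the poor points once and for all. Let $Y$ be the set of poor points outside $W$. On each line of $\cE$ that contains more than a sufficiently large constant number of points of $Y$, choose $m$ of them. Choose them one at a time, avoiding the other lines of $\cE$ and all other lines that join two points already chosen. The result is an $m$-arc $X_0$. Let $X$ consist of $X_0$ and the points of $Y$ on the remaining lines of $\cE$, so that $|X|=O(1)$.

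Let $Z$ be the set of points of $V\cup W$ that lie on
\begin{itemize}
\item a line of $\cE$, or
\item a line joining two points of $X$, or
\item a line through a point of $X$ that contains $m$ points of $V\cup W$.
\end{itemize}
If $r=2$, add to $Z$ the exceptions in the last assertion of Proposition \ref{prop:lines}. Then $|Z|=O(1)$. Fix an $m$-arc $F$ that is maximal subject to $X_0\subseteq F\subseteq X\cup Z$. It covers every point of $(Y\cup Z)\setminus F$.

For $T\subseteq W$, let $H_T$ be the $r$-uniform hypergraph on $V$ whose edges are the sets $\ell\cap V$, where $\ell$ is a full line with $\ell\cap W\subseteq T$. We call $\ell$ the line of that edge. Let $H_T^*$ be obtained by deleting the vertices in $Z\setminus F$ and the edges through them.

Call $T$ \emph{admissible} if $T\cap Z=F\cap W$. A \emph{core} for $T$ is an independent set $S^*$ of $H_T$ with the following two properties:
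\begin{itemize}
\item $S^*\cap Z=F\cap V$;
\item every rich point $P\notin T$ lies on a line with $r$ points of $S^*$ and $e-1$ points of $T$.
\end{itemize}

\begin{proposition}\label{prop:reduction}
Let $T$ be admissible, and let $S$ be a maximal independent set of $H_T^*$ that contains a core for $T$. Then $F\cup T\cup S$ is a complete $m$-arc, of size $|S|+|T|+|F\cap X|$.
\end{proposition}

\begin{proof}
Suppose that a line contains $m+1$ points of $F\cup T\cup S$. If they all lie in $V\cup W$, then $S$ contains an edge, which is impossible. Otherwise one of them lies in $X$. Then the line contains a second point of $X$ or $m$ points of $V\cup W$, so all its points in $V\cup W$ belong to $Z$. Since $(T\cup S)\cap Z\subseteq F$, the $m+1$ points lie in the $m$-arc $F$, again a contradiction.

Now take a point outside $F\cup T\cup S$. If it is in $Z$ or is poor, it lies in $Y\cup Z$ and is covered by $F$. If it is in $V\setminus Z$, it is covered by the maximality of $S$. If it is rich, it is covered by $T$ and the core.
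\end{proof}

\begin{lemma}\label{lem:getcore}
Let $T$ be admissible. Suppose that $F\cap V$ is independent in $H_T$ and that $H_T$ has maximum degree at most $\Delta\ge1$. Suppose also that every rich $P\notin T$ has at least $2N$ good lines containing exactly $e-1$ points of $T$. Let $\delta\Delta\to0$ and $N\delta^r/L\to\infty$, and let $V'\subseteq V$ have size $O(\Delta)$. Then with high probability a $\delta$-random set $R\subseteq V$ contains a set $R'$, disjoint from $V'$, such that $R'\cup(F\cap V)$ is a core.
\end{lemma}

\begin{proof}
For each $P$, the given lines meet $V$ in pairwise disjoint $r$-sets that are not edges. Discard those that meet $V'\cup Z$ or contain a neighbour of a vertex of $Z$. This removes $O(\Delta)=o(N)$ sets. Let $R'$ be the union provided by Lemma \ref{lem:core}. An edge that meets $F\cap V$ is disjoint from $R'$, so $R'\cup(F\cap V)$ is independent.
\end{proof}

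\begin{lemma}\label{lem:typical}
Let $\rho_-\le\rho$, with $\rho\to0$ and $q\rho_-^e$ bounded away from $0$. Let $T_-\subseteq T_+$ be a $\rho_-$-random and a $\rho$-random subset of $W\setminus Z$, coupled independently at each point. Put $T=T_+\cup(F\cap W)$. With high probability:
\begin{enumerate}[(a)]
\item $|T|=O(\rho q)$, and $F\cap V$ is independent in $H_T$;
\item each point of $W$ lies on the lines of $O(q\rho^{e-1})$ edges of $H_T$;
\item each rich $P$ has at least $cq\rho_-^{e-1}$ good lines $\ell$ such that $\ell\setminus\{P\}$ contains exactly $e-1$ points of $T_-$ and no other point of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line of an edge inside $F\cap V$ joins two points of $Z$. It must contain a point of $T_+$, because $F$ is an $m$-arc. Only $O(1)$ points of $W$ lie on such lines, and with high probability $T_+$ avoids them.

The other assertions follow from Chernoff's bound and a union bound. Lines through a point are disjoint away from that point, only $O(1)$ of them meet $Z$ elsewhere, and $q\rho_-^{e-1}\ge cq^{1/e}$.
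\end{proof}

\section{Construction of complete $m$-arcs of size at most $q/4$}\label{sec:small}

In this section $r=2$ and $e=m-1$. By \eqref{eq:one}, $H_T$ is a bipartite graph. Put
\[
\rho=(qL^4)^{-1/m},\qquad d=\kappa q\rho^e=\kappa q^{1/m}L^{4/m-4},\qquad \Delta=\lceil2q\rho^e\rceil=O(d).
\]
We shall repeatedly use that $d\rho^{e-1}\le d\rho=\kappa L^{-4}$. For distinct $x,y\in V$, let $\nu(x,y)$ be the number of edges at $x$ whose line has a point of $T$ in common with the line of some edge at $y$.

\begin{lemma}\label{lem:graph}
Let $T$ be as in Lemma \ref{lem:typical}, with $\rho_-=\rho$. With high probability:
\begin{enumerate}[(a)]
\item all degrees of $H_T$ are at most $\Delta$, and the vertices outside $Z$ have degree $d(1+O(1/L))$;
\item any two vertices $x\ne y$ have at most $L$ common neighbours, and $\nu(x,y)\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from $O(1)$ lines, the full lines through a vertex become lines of edges independently with probability $\rho^e$. So (a) follows from Proposition \ref{prop:lines} and Chernoff's bound.

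For (b), let $z\in V\cup W$ lie off the line $xy$, and let $E_z$ be the event that both $xz$ and $yz$ are lines of edges. It suffices to show that at most $L-1$ of these events occur. Ignore the $O(1)$ points $z$ for which one of the two lines meets $Z\cap W$. For the others $\Pr(E_z)\le\rho^{2e-1}\le\rho^m$, since $m\ge3$. Hence $\sum_z\Pr(E_z)\le1$.

Each $E_z$ shares variables with $O(1)$ other events. If $L/2$ of the events occur, then so do $j=\lceil cL\rceil$ of them that depend on pairwise disjoint sets of variables. This has probability at most $1/j!\le q^{-3}$. Now take a union bound over $x$ and $y$.
\end{proof}

Fix a set $T$ satisfying Lemmas \ref{lem:typical} and \ref{lem:graph}. The graph $H_T$ has large degrees, so we have to create its switches. We do this by deleting a few points of $T$.

\begin{lemma}\label{lem:switch}
There is an admissible $T'\subseteq T$ with $|T\setminus T'|=O(d^2)$ such that $H_{T'}$ has between $\Delta$ and $2\Delta$ designated switches disjoint from $Z$, and every vertex outside $Z$ and these switches has degree $d(1+O(1/L))$ in $H_{T'}$.
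\end{lemma}

\begin{proof}
Choose $v\in V\setminus Z$ uniformly, and then two distinct neighbours $u,w$ of $v$ uniformly. A given vertex lies on the path $uvw$ with probability $O(1/q)$, and a given edge with probability $O(1/(qd))$. The \emph{support} of the path is the set of points of $T$ on the lines $uv$ and $vw$. Its \emph{shadow} is the set of points of $T$ on the lines of all edges at $u$, $v$ or $w$. A shadow has at most $3e\Delta$ points.

Choose $2\Delta$ such paths independently. Reject a path if
\begin{enumerate}[(1)]
\item one of its vertices lies in $Z$ or on a line joining two points of $F$; or
\item its support meets the shadow of another chosen path; or
\item its support meets the line of an edge at $u$, $v$ or $w$ other than $uv$ and $vw$.
\end{enumerate}
Case (1) has probability $O(1/q)$. By Lemma \ref{lem:typical}(b), case (2) has probability
\[
O\big(\Delta^2\cdot q\rho^{e-1}/(qd)\big)=O(d\rho^{e-1})=O(L^{-4}).
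\]
In case (3), either an edge at $u$ shares a point of $T$ with the line $vw$, or an edge at $w$ shares one with the line $uv$. Given $u$ and $v$, the first happens for at most $\nu(v,u)\le L$ choices of $w$, and the second is symmetric. So case (3) has probability $O(L/d)$. By Markov's inequality, with high probability at least $\Delta$ paths are accepted. By (2) they are pairwise disjoint.

Obtain $T'$ by deleting every point that lies in the shadow of an accepted path, unless it lies in $F$ or in the support of an accepted path. The edges of the accepted paths survive. Consider any other edge at one of their vertices. By (1) its line has a point of $T\setminus F$. By (2) and (3) this point lies in no accepted support, so it is deleted. Hence the accepted paths are switches of $H_{T'}$.

Let $x$ lie on no accepted path. The number of edges lost at $x$ is at most the sum of $\nu(x,y)$ over all chosen paths and all their vertices $y\ne x$. The paths contribute independently, each at most $3L$. By Lemma \ref{lem:typical}(b), $\sum_y\nu(x,y)=O(dq\rho^{e-1})$. So the expected total is $O(\Delta d\rho^{e-1})=O(d/L^4)$. By Chernoff's bound, with high probability the total is at most $d/L$ for every $x$.
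\end{proof}

\begin{theorem}\label{thm:small}
For $q$ large, every integer $k$ with $q^{1-1/m}L^8\le k\le q/4$ is the size of a complete $m$-arc in $\PG(2,q)$.
\end{theorem}

\begin{proof}
Let $T'$ be as in Lemma \ref{lem:switch}. We have $|T\setminus T'|=O(d^2)=o(q\rho^{e-1})$. By Lemma \ref{lem:typical}(c), every rich $P\notin T'$ therefore has at least $2N$ good lines with exactly $e-1$ points of $T'$, where $N=cq\rho^{e-1}$. Put $\delta=1/(L\Delta)$. Then
\[
N\delta^2\ge\frac{c}{L^2q\rho^{m}}=cL^2 .
\]
So Lemma \ref{lem:getcore} applies. With high probability a $\delta$-random set $R$ yields a core $S^*\subseteq R\cup F$ that is disjoint from the designated switches, and $|S^*|=O(\delta q)$.

Let $\Gamma$ be obtained from $H_{T'}$ by deleting $Z$, the designated switches, $S^*$, and all neighbours of $S^*$. This deletes $O(\delta q\Delta+\Delta)=o(q)$ vertices. We check that the degrees remain $d(1+O(1/L))$.

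For $z\ne x$, let $a(x,z)\le L+1$ be the number of neighbours of $x$ that are equal or adjacent to $z$. A vertex $x$ of $\Gamma$ has lost $O(L)$ neighbours because of $Z$ and $F\cap V$. It has lost at most $\sum_{z\in R\setminus\{x\}}a(x,z)$ further neighbours. This sum has mean at most $\delta(\Delta^2+\Delta)=O(d/L)$. By Chernoff's bound, with high probability it is $O(d/L)$ for every $x$. Fix an $R$ for which all of this holds.

The maximal independent sets of $H_{T'}^*$ containing $S^*$ are exactly the unions of $S^*$ with maximal independent sets of $\Gamma$ and of the designated switches. By Lemma \ref{lem:bip}, one of them has size
\[
O(qL^4/d+\delta q+\Delta)=O\big(q^{1-1/m}L^{8-4/m}\big).
\]
Another contains all vertices of $\Gamma$ in $V_1$, and so has size at least $q/2-o(q)$. By Lemma \ref{lem:interval}, all sizes in between occur. Proposition \ref{prop:reduction} turns these sets into complete $m$-arcs, and adds the same number $|T'|+|F\cap X|=O(q^{1-1/m})$ to every size.
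\end{proof}

\section{Constructions of complete $m$-arcs of linear size}\label{sec:large}

Fix $0<\varepsilon<1/2$. Put $n=2\lfloor(m-3)/2\rfloor$, $r=n+2$ and $e=m-1-n\in\{2,3\}$. For odd $q$, let $\cB_1,\dots,\cB_b$ be $n/2$ conics. For even $q$, take one block for each power of $2$ in the binary expansion of $n$. In both cases
\[
|V|=\theta q+O(1).
\]
For $T_0\subseteq W\setminus Z$, let $i(T_0)$ and $I(T_0)$ be the smallest and the largest size of a maximal independent set of $H_{T_0}$. Here the degrees will be bounded on average, so switches occur by themselves. The plan is to let $T_0$ grow one point at a time, and to show that the resulting intervals of sizes overlap.

\begin{lemma}\label{lem:bottom}
There is a constant $D\ge1$ such that, if $q\rho^e=D$ and $T_+\subseteq W\setminus Z$ is $\rho$-random, then $\E\,i(T_+)\le q/100$.
\end{lemma}

\begin{proof}
In this proof we consider only full lines that avoid $Z\cap W$. By Proposition \ref{prop:lines}, each vertex outside $Z$ lies on at least $c_0q$ of them, for a constant $c_0>0$. We choose a large constant $\Lambda$, then a small constant $\alpha$, and put $D=\Lambda/\alpha^{r-1}$.

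Let $A\subseteq V\setminus V_1$ be $\alpha$-random and independent of $T_+$. Call a full line \emph{active} if its points in $W$ lie in $T_+$ and its points in $V\setminus V_1$ lie in $A$. By \eqref{eq:one} this has probability $\rho^e\alpha^{r-1}=\Lambda/q$. Let $B$ be the set of points of $V_1$ on no active line. By \eqref{eq:one} again, $A\cup B$ is independent. No vertex of $V_1\setminus B$ can be added to it. Each $y\in V_1\setminus Z$ lies in $B$ with probability at most $\exp(-c_0\Lambda)$.

Fix $v\in V\setminus(V_1\cup Z)$. For a full line $\ell$ through $v$, let $y_\ell$ be its point in $V_1$, and define two events.
\begin{itemize}
\item $E_\ell$: we have $\ell\cap W\subseteq T_+$, and the $r-2$ points of $\ell\cap V$ other than $v$ and $y_\ell$ lie in $A$.
\item $J_\ell$: no line through $y_\ell$ other than $\ell$ is active.
\end{itemize}
Let $\xi$ count the lines $\ell$ for which both events hold. If $v\notin A$ and $\xi>0$, then some such $y_\ell$ lies in $B$, and $v$ cannot be added to $A\cup B$.

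The events $E_\ell$ and $J_\ell$ are independent, with $\Pr(E_\ell)=\Lambda/(\alpha q)$ and $\Pr(J_\ell)\ge\exp(-2\Lambda)$. Hence
\[
\E\xi\ge c_0\Lambda\exp(-2\Lambda)/\alpha .
\]
Let $\ell\ne\ell'$. Harris' inequality gives
\[
\Pr(E_\ell\cap E_{\ell'}\cap J_\ell\cap J_{\ell'})\le\Pr(E_\ell)\Pr(E_{\ell'})\Pr(J_\ell\cap J_{\ell'}).
\]
No full line contains both $y_\ell$ and $y_{\ell'}$. A full line through one of these points shares random variables with at most $m$ full lines through the other. Two such lines are both active with probability at most $(\Lambda/q)^2/\rho$. So Theorem \ref{thm:suen} applies with $\sigma=O(1/(q\rho))=o(1)$ and $\tau=o(1)$. It gives $\Pr(J_\ell\cap J_{\ell'})\le(1+o(1))\Pr(J_\ell)\Pr(J_{\ell'})$. By Chebyshev's inequality, $\Pr(\xi=0)\le1/\E\xi+o(1)$.

Extending $A\cup B$ to a maximal independent set, we obtain
\[
\frac{\E\,i(T_+)}{q}\le\theta\alpha+\exp(-c_0\Lambda)+\frac{\theta\alpha\exp(2\Lambda)}{c_0\Lambda}+o(1).
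\]
This is at most $1/100$ if $\Lambda$ is large and then $\alpha$ is small.
\end{proof}

From now on $q\rho^e=D$ and $q\rho_-^e=\varepsilon/10$, and $T_-\subseteq T_+$ are as in Lemma \ref{lem:typical}.

\begin{lemma}\label{lem:natural}
There is a constant $c_1\in(0,\varepsilon)$ such that, with high probability, at least $c_1q$ switches of $H_{T_+}$ have both their edges in $H_{T_-}$.
\end{lemma}

\begin{proof}
Let $\xi$ be the number of such switches. There are at least $cq^3$ ways to choose a vertex and two full lines through it that avoid $Z\cap W$. The $2e$ points of $W$ on these two lines lie in $T_-$ with probability $\rho_-^{2e}=(\varepsilon/(10q))^2$. Condition on this event.

At most $(2r-1)(q+1)$ other full lines pass through the $2r-1$ vertices involved. Each of them contains at most one of the $2e$ points, and only $O(1)$ of them contain one. Since $e\ge2$, Harris' inequality shows that none of them is the line of an edge of $H_{T_+}$ with probability at least
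\[
(1-\rho^e)^{(2r-1)(q+1)}(1-\rho)^{O(1)}\ge c .
\]
Hence $\E\xi\ge cq$.

Changing the status of one edge changes $\xi$ by $O(1)$. Resampling a point $w\in W$ changes its status with probability $O(\rho)$. When it does, only the full lines through $w$ whose other $e-1$ points of $W$ lie in $T_+$ are affected. Their number is binomial with mean at most $(q+1)\rho^{e-1}$, and is independent of the status of $w$. The Efron--Stein inequality gives
\[
\mathrm{Var}\,\xi=O\big(q\rho\,(q\rho^{e-1})^2\big)=O(q^{1+1/e})=o(q^2).
\]
The claim follows from Chebyshev's inequality.
\end{proof}

\begin{theorem}\label{thm:large}
For $q$ large, every integer $k$ with $q/5\le k\le(\theta-\varepsilon)q$ is the size of a complete $m$-arc in $\PG(2,q)$.
\end{theorem}

\begin{proof}
The expected number of edges of $H_{T_-}$ is at most $(1+o(1))\varepsilon q/10$. By Markov's inequality and Lemma \ref{lem:bottom}, with probability at least $1/2$ we have both
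\begin{equation}\label{eq:ends}
I(T_-)\ge|V|-\varepsilon q/2\qquad\text{and}\qquad i(T_+)\le q/10 .
\end{equation}
Each degree of $H_{T_+\cup(F\cap W)}$ is at most $O(1)$ plus a binomial variable of bounded mean. So with high probability all these degrees are at most $L$. Fix $T_-$ and $T_+$ that satisfy this bound, \eqref{eq:ends}, and Lemmas \ref{lem:typical} and \ref{lem:natural}.

We first claim that, uniformly for $T_-\subseteq T_0\subseteq T_+$,
\begin{equation}\label{eq:claim}
\text{all integers from $i(T_0)+o(q)$ to $I(T_0)-o(q)$ are sizes of complete $m$-arcs.}
\end{equation}
Put $T=T_0\cup(F\cap W)$. By Lemma \ref{lem:typical}, we can apply Lemma \ref{lem:getcore} with $\Delta=\lceil L\rceil$, $\delta=L^{-4}$ and $N=cq^{1/e}$. It gives a core $S^*$ for $T$ of size $O(q/L^4)$.

Let $U$ consist of the vertices in $Z\cup S^*$ and the vertices of all edges of $H_T$ whose line meets $Z\cup S^*$. There are $O(|T|)$ edges whose line meets $Z\cap W$, so
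\[
|U|=O(L|S^*|+L+|T|)=O(q/L^3).
\]
The hypergraphs $H_{T_0}$ and $H_T^*$ differ only in vertices and edges contained in $U$. By Lemma \ref{lem:natural}, $H_T^*$ therefore has at least $c_1q-|U|\ge\Delta$ switches disjoint from $S^*$. By Lemma \ref{lem:interval}, the sizes of its maximal independent sets containing $S^*$ form an interval.

Let $S$ be a maximal independent set of $H_{T_0}$. Then $(S\setminus U)\cup S^*$ is independent in $H_T^*$, because every edge that meets $S^*$ lies in $U$. Extend it to a maximal independent set $S'$. A vertex outside $S$ completes an edge of $H_{T_0}$ together with vertices of $S$, and it can belong to $S'$ only if that edge meets $U$. Hence $|S'|=|S|+O(L|U|)=|S|+o(q)$. Applying this to a smallest and to a largest $S$, and using Proposition \ref{prop:reduction} with $|T|=o(q)$, proves \eqref{eq:claim}.

Now pass from $T_-$ to $T_+$ by adding one point at a time. By Lemma \ref{lem:typical}(b), each step adds $o(q)$ edges, and so lowers $I$ by $o(q)$. By Lemma \ref{lem:natural}, $I(T_0)-i(T_0)\ge c_1q$ at every stage.

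Given $k$, let $T_0$ be the last set in this chain with $I(T_0)\ge k+c_1q/4$. It exists by \eqref{eq:ends}, since $c_1<\varepsilon$. If $T_0=T_+$, then $i(T_0)\le q/10\le k-q/10$. Otherwise $I(T_0)\le k+c_1q/4+o(q)$, and hence $i(T_0)\le k-c_1q/2$. In both cases $k$ lies in the range \eqref{eq:claim}.
\end{proof}

The two constructions together give our main result.

\begin{theorem}\label{thm:main}
Let $m\ge3$ and $\varepsilon>0$. There is $q_0=q_0(m,\varepsilon)$ such that, for every prime power $q\ge q_0$ and every integer $k$ with
\[
q^{1-1/m}(\log q)^8\le k\le(\theta-\varepsilon)q,
\]
the plane $\PG(2,q)$ contains a complete $m$-arc of size $k$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1/2$. Apply Theorem \ref{thm:small} if $k\le q/4$, and Theorem \ref{thm:large} otherwise.
\end{proof}

\begin{remark}
For $m\ge5$ we have $\theta\ge2$. So, for all large $q$, the spectrum contains every integer from $q^{1-1/m}(\log q)^8$ to $q$, and the whole Hasse--Weil window in which the arcs of \cite{BM} lie. For even $q$, at most $(1+s_2(m-3)+o(1))q$ of the integers up to $(m-1)q+m$ can fail to be sizes of complete $m$-arcs.

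The theorem does not determine the spectrum completely. It says nothing about sizes below $q^{1-1/m}(\log q)^8$, so it does not lower the smallest size found in \cite{SV}. It also says nothing about sizes above $\theta q$. The curves are given by equations, but the subsets taken from them are chosen at random, and we have not estimated $q_0$.
\end{remark}

\end{document}
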